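\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[The third term in the heat content]{On the third term in the heat content of a set of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat content, finite perimeter, edge, quadratic variation}
\subjclass[2020]{Primary: 35K05; Secondary: 28A75, 49Q15}

\begin{abstract}
Let $D\subset\R^m$, $m\ge2$, have finite measure and finite perimeter, and let heat flow freely from $D$ into its complement. For a polygon, van den Berg and Gittins showed that the heat content has a term of order $t$, as $t\downarrow0$, which is a sum over the vertices. We characterise the sets $D$ for which a term of order $t$ exists, and those for which it is given by the polygonal formula integrated over the edges. That formula is always a lower bound. For Lipschitz sets with regulated normal we identify the difference as a quadratic variation of the normal. It can be positive for curves of class $C^{1,1/2}$.
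\end{abstract}
\maketitle

\section{Introduction}\label{S1}

A warm body placed in a cold medium of the same conductivity loses heat at a rate which, for small time, is governed by the geometry of its boundary. The first two terms in the expansion of its heat content are known for every set of finite perimeter. The third term has been computed only under strong assumptions on the boundary. The purpose of this paper is to remove these assumptions.

Throughout, $m\ge2$ and $D\subset\R^m$ is a measurable set with finite measure $|D|$ and finite perimeter $\Per(D)$. We put
\begin{equation*}
p(x,y;t)=(4\pi t)^{-m/2}e^{-|x-y|^2/(4t)},\qquad u_D(x;t)=\int_D dy\,p(x,y;t).
\end{equation*}
The heat content $H_D$ and its two-term remainder $R_D$ are
\begin{equation*}
H_D(t)=\int_D dx\,u_D(x;t),\qquad R_D(t)=H_D(t)-|D|+\Per(D)\frac{t^{1/2}}{\sqrt\pi}.
\end{equation*}
It is known that $R_D\ge0$ and that $R_D(t)=o(t^{1/2})$, see \cite{L,MPPP}. We ask when there is a constant $c$ such that
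\begin{equation}\label{e1}
H_D(t)=|D|-\Per(D)\frac{t^{1/2}}{\sqrt\pi}+ct+o(t),\quad t\downarrow0,
\end{equation}
and what its value is.

For bounded sets with $C^{1,1}$ boundary $R_D(t)=O(t)$ by \cite{vdBG15}, and for smooth boundaries \eqref{e1} holds with $c=0$ by \cite{vdBGk}; see also \cite{AMM}. Vertices do contribute. Let
\begin{equation*}
g(\beta)=\frac1\pi+\Big(1-\frac\beta\pi\Big)\cot\beta,\quad\beta\in(0,\pi)\cup(\pi,2\pi),\qquad g(\pi)=0.
\end{equation*}
By a \emph{corner} we mean a set $W\subset\R^2$, other than a half-plane, which is a union of $N\ge1$ wedges $\{\theta_{2i-1}<\arg z<\theta_{2i}\}$, where $\theta_1<\dots<\theta_{2N}<\theta_1+2\pi$. We put
\begin{equation*}
\hat g(W)=\sum_{1\le i<j\le2N}(-1)^{i+j+1}g(\theta_j-\theta_i),
\end{equation*}
so that $\hat g(W)=g(\gamma)$ for a single wedge of angle $\gamma$. After regrouping its terms, the main theorem of van den Berg and Gittins \cite[Theorem 1]{vdBG16} states that for a polygon $D\subset\R^2$ there is $\delta>0$ with
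\begin{equation}\label{e2}
R_D(t)=t\sum_{x}\hat g(W_x)+O(e^{-\delta/t}),\quad t\downarrow0.
\end{equation}
Here $x$ runs over the vertices, and $W_x$ is the corner formed by $D$ at $x$.

Versions of \eqref{e2} with Dirichlet or reflecting sides were obtained in \cite{vdBGG,FG}. Related edge terms for piecewise smooth bodies and polyhedra appear in the theory of small-angle scattering \cite{CB,CS}. The closest work on rougher sets that we know of is that of De Fazio and Miranda \cite{DFM}, who give an expansion to second order in $t^{1/2}$ for compact sets of positive reach. The coefficient $c$ is not continuous under smooth approximation of a polygon \cite{EGW}, so it cannot be found for general sets by passing to a limit.

We need some notation in order to state our main result. Let $\partial^*D$ be the reduced boundary, $\nu$ the inward unit normal, and $\mu=\mu_D$ the restriction of the Hausdorff measure $\Hm^{m-1}$ to $\partial^*D$. We write $B(x,r)$ for an open ball, $B_r=B(0,r)$ and $\omega_m=|B_1|$. For $x\in\partial^*D$ let
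\begin{equation*}
h(x,y)=\nu(x)\cdot(y-x),\qquad\Pi_x=\{y:h(x,y)>0\}.
\end{equation*}
The deviation of $D$ from its tangent half-spaces at scale $r$ is measured by
\begin{equation*}
a(x,r)=r^{-m-1}\int_{(D\triangle\Pi_x)\cap B(x,r)}dy\,|h(x,y)|,\qquad A_D(r)=\int d\mu(x)\,a(x,r).
\end{equation*}
Fix a smooth radial $\rho\ge0$ with $\{\rho>0\}=B_1$ and $\int\rho=1$, and let $\rho_r=r^{-m}\rho(\cdot/r)$. The perimeter which is lost by mollification is
\begin{equation*}
X_D(r)=\Per(D)-\int|\nabla(\rho_r*\one_D)|=\int dx\,\min_{|e|=1}\frac12\int d\mu(y)\,\rho_r(x-y)|\nu(y)-e|^2.
\end{equation*}
This is an average of De Giorgi's excess, that is, a mean square oscillation of $\nu$.

We call $x\in\R^m$ an \emph{edge point} if $(D-x)/r$ converges in $L^1_{\rm loc}$, as $r\downarrow0$, to a set $T_x$ which is a rotation of $W_x\times\R^{m-2}$ for some corner $W_x$. The set of edge points is denoted by $\Sigma$. For $T=W\times\R^{m-2}$ let
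\begin{equation*}
b(W)=\int_{\R^2}d\zeta\,\big(\rho*\mu_T-|\nabla(\rho*\one_T)|\big)(\zeta,0).
\end{equation*}
This is the perimeter lost at scale $1$ per unit measure of the edge of $T$. Finally, let
\begin{equation*}
G(D)=\int_\Sigma d\Hm^{m-2}(x)\,\hat g(W_x),\qquad X^*(D)=\int_\Sigma d\Hm^{m-2}(x)\,b(W_x).
\end{equation*}
Both integrands are non-negative, see Lemma \ref{L8}. For a polygon, $G(D)$ is the coefficient in \eqref{e2}.

\begin{theorem}\label{T1}
Let $D\subset\R^m$, $m\ge2$, be any set of finite measure and finite perimeter. Then the following hold as $t\downarrow0$ and $r\downarrow0$.
\begin{enumerate}
\item[(i)] $R_D(t)=O(t)$ if and only if $X_D(r)=O(r)$.
\item[(ii)] The expansion \eqref{e1} holds for some $c$ if and only if $A_D(r)/r$ has a finite limit. In that case
\begin{equation*}
c=\frac{m+2}{\omega_m}\lim_{r\downarrow0}\frac{A_D(r)}r.
\end{equation*}
\item[(iii)] $\Sigma$ is a countably $(m-2)$-rectifiable Borel set, $G(D)$ and $X^*(D)$ are both finite or both infinite, and
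\begin{equation*}
\liminf_{t\downarrow0}\frac{R_D(t)}t\ge G(D),\qquad\liminf_{r\downarrow0}\frac{X_D(r)}r\ge X^*(D).
\end{equation*}
\item[(iv)] Suppose $G(D)<\infty$. Then \eqref{e1} holds with $c=G(D)$ if and only if $X_D(r)=X^*(D)r+o(r)$.
\end{enumerate}
\end{theorem}

Thus the polygonal formula is a lower bound for every set. It is exact precisely when the edges account, to first order, for all of the oscillation of the normal. The proof also returns \eqref{e2} itself, see the remark after Lemma \ref{L8}.

Our second result describes what is added to $G(D)$ when the condition in (iv) fails. Recall that a bounded open set $D$ is Lipschitz if $\partial D$ is covered by finitely many balls $U$ with the following property. In the concentric ball $2U$, and in suitable orthonormal coordinates $x=(x',x_m)$, the set $D$ is given by $x_m>f(x')$ for a Lipschitz function $f:\R^{m-1}\to\R$. We say that $D$ has \emph{regulated normal} if these charts can be chosen so that each $\nabla f$ is a uniform limit of functions in $BV_{\rm loc}$. This includes all $C^1$ boundaries. For $m=2$ it means that the one-sided limits of $f'$ exist. For such sets $W_x$ is a single wedge, of angle $\gamma(x)$ say, at $\Hm^{m-2}$-almost every $x\in\Sigma$. Let
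\begin{gather*}
S_D(r)=\iint_{|x-y|<r}d\mu(x)\,d\mu(y)\,\big((\nu(x)-\nu(y))\cdot(x-y)\big)^2,\\
q(\gamma)=\frac1{3\pi}(\pi-\gamma+\sin\gamma)\cot\frac\gamma2.
\end{gather*}

\begin{theorem}\label{T2}
Let $D\subset\R^m$ be a bounded Lipschitz open set with regulated normal. Then \eqref{e1} holds for some $c$ if and only if the quadratic variation
\begin{equation*}
Q(D)=\frac{m+2}{6\omega_m}\lim_{r\downarrow0}r^{-m-2}S_D(r)
\end{equation*}
exists and is finite. In that case
\begin{equation}\label{e3}
c=\int_\Sigma d\Hm^{m-2}\,g(\gamma)+\Big(Q(D)-\int_\Sigma d\Hm^{m-2}\,q(\gamma)\Big).
\end{equation}
Both integrals are finite, and the expression in brackets is non-negative.
\end{theorem}

We will see that $q(\gamma)$ is the quadratic variation of a wedge of angle $\gamma$. So the bracket in \eqref{e3} is the part of $Q(D)$ which does not come from the edges. The next theorem gives the exact H\"older threshold for this new term.

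\begin{theorem}\label{T3}
{\rm(i)} Let $D\subset\R^m$ be a bounded Lipschitz open set. Suppose that in each chart $\nabla f$ is the sum of a function in $BV_{\rm loc}$ and a bounded $s$-H\"older function, where $s>\frac12$. Then \eqref{e1} holds with $c=\int_\Sigma d\Hm^{m-2}\,g(\gamma)$.

{\rm(ii)} For every $c>0$ there is a planar set, bounded by a Jordan curve of class $C^{1,1/2}$, for which \eqref{e1} holds with this $c$, although $\Sigma=\emptyset$. There is also such a set for which $R_D(t)/t$ is bounded but has no limit.
\end{theorem}

Part (i) applies, for example, to planar sets bounded by a piecewise $C^{1,s}$ Jordan curve without cusps, and to all convex bodies. The latter have positive reach, and so are among the sets studied in \cite{DFM}. The exponentially small remainder in \eqref{e2} does not survive even for convex sets.

\begin{theorem}\label{T4}
Let $D\subset\R^2$ be a non-empty, bounded, convex, open set. There exist $c$ and $\delta>0$ with $R_D(t)=ct+O(e^{-\delta/t})$, $t\downarrow0$, if and only if $D$ is a polygon.
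\end{theorem}

We do not determine which non-convex sets have an exponentially small remainder.

The proofs do not use a partition of $D$ into model regions, since none is available in this generality. Instead we write $R_D'$ as the Laplace transform of a positive measure built from $a(x,r)$, and compare $a$ locally with the excess. Integrals over $D\triangle\Pi_x$ of this type have been used for other non-local perimeters in \cite{MS,CN}. The rectifiability of $\Sigma$ follows by an adaptation of an argument of Del Nin \cite{DN}. Theorems \ref{T1}(iii) and \ref{T3}(i) are geometric counterparts of the results of Poliakovsky \cite{P} and of Hashash and Poliakovsky \cite{HP} on the detection of jumps by Besov seminorms.

Section \ref{S2} contains the basic lemmas and the proof of Theorem \ref{T1}(i),(ii). The edges are treated in Section \ref{S3}, and the rest of the boundary in Section \ref{S4}. In Sections \ref{S5} and \ref{S6} we prove Theorem \ref{T3}(ii) and Theorem \ref{T4}.

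\section{Further notation and basic lemmas.}\label{S2}

We use the notation $\mu,\nu,h,\Pi_x,a$ for any set $E$ of locally finite perimeter, and refer to \cite{AFP} for the theory of such sets. The Gauss--Green formula reads $\int_E\dv Z=-\int d\mu\,Z\cdot\nu$ for Lipschitz fields $Z$ with compact support. In this section and the next, $C$ denotes constants which depend only on $m$ and $\rho$. We put
\begin{equation*}
\lambda(r)=r^{m+1}A_D(r).
\end{equation*}
The function $\lambda$ is non-decreasing, and $A_D\le\omega_m\Per(D)$.

\begin{lemma}\label{L5}
For all $t>0$,
\begin{equation}\label{e4}
R_D'(t)=\int d\mu\,\big((4\pi t)^{-1/2}-\nu\cdot\nabla u_D\big)=\frac{(4\pi t)^{-m/2}}{2t}\int_0^\infty d\lambda(r)\,e^{-r^2/(4t)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla u_D$ and $\Delta u_D$ are bounded, and $|D|$ and $\Per(D)$ are finite, a cut-off argument gives $H_D'=\int_D\Delta u_D=-\int d\mu\,\nu\cdot\nabla u_D$. This is the first equality. For $x\in\partial^*D$ we have
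\begin{equation*}
\nu(x)\cdot\nabla u_D(x;t)=\frac1{2t}\int_Ddy\,p(x,y;t)h(x,y).
\end{equation*}
With $\Pi_x$ in place of $D$ the right-hand side equals $(4\pi t)^{-1/2}$. Hence
\begin{equation}\label{e5}
(4\pi t)^{-1/2}-\nu(x)\cdot\nabla u_D(x;t)=\frac1{2t}\int_{D\triangle\Pi_x}dy\,p(x,y;t)|h(x,y)|.
\end{equation}
Integration with respect to $\mu$ completes the proof.
\end{proof}

We note that
\begin{equation}\label{e6}
\frac{(4\pi t)^{-m/2}}{2t}\int_0^\infty d(r^{m+2})\,e^{-r^2/(4t)}=\frac{m+2}{\omega_m}.
\end{equation}
An integration by parts in \eqref{e4} gives
\begin{equation}\label{e7}
R_D'(t)=\int_0^\infty ds\,w(s)\frac{A_D(st^{1/2})}{st^{1/2}},\qquad w(s)=\frac14(4\pi)^{-m/2}s^{m+3}e^{-s^2/4},
\end{equation}
where $\int_0^\infty w=(m+2)/\omega_m$.

Next we localise $A_D$ and $X_D$. For $E$ of locally finite perimeter let
\begin{gather*}
\phi_1(E)=\int d\mu(y)\,\rho(y)a(y,1),\\
\phi_2(E)=\int d\mu\,\rho-\Big|\int d\mu\,\rho\nu\Big|=\min_{|e|=1}\frac12\int d\mu\,\rho\,|\nu-e|^2.
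\end{gather*}
For any such functional $\phi$ we write $\phi(x,r)=\phi((D-x)/r)$. Then
\begin{equation}\label{e8}
r^{-2}\int dx\,\phi_1(x,r)=\frac{A_D(r)}r,\qquad r^{-2}\int dx\,\phi_2(x,r)=\frac{X_D(r)}r.
\end{equation}

\begin{lemma}\label{L6}
For every $E$ we have $\phi_2(E)\le C\phi_1(E/6)$ and $\phi_1(E)\le C\phi_2(E/6)$. In particular, $X_D(r)\le CA_D(6r)$ and $A_D(r)\le CX_D(6r)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e9}
|\nu(y)-\nu(z)|^2\le C\big(a(y,6)+a(z,6)\big),\qquad y,z\in\partial^*E\cap B_1.
\end{equation}
Write $h_y=h(y,\cdot)$. A point at which $h_yh_z<0$ belongs to $E\triangle\Pi_y$ or to $E\triangle\Pi_z$. So it suffices to bound $|\nu(y)-\nu(z)|^2$ by a multiple of
\begin{equation*}
J=\int_{B_5\cap\{h_yh_z<0\}}\min\{|h_y|,|h_z|\}.
\end{equation*}
Suppose that the angle between the two normals exceeds $2\pi/3$, and let $e$ be the unit vector along $\nu(y)-\nu(z)$. Then $h_y>1$ and $h_z<-1$ on $B(4e,1)$, and so $J\ge\omega_m$.

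Otherwise let $e$ be the unit vector along $\nu(y)+\nu(z)$, and let $\xi\in e^\perp\cap B_1$. On the line $\xi+\R e$ the functions $h_y$ and $h_z$ have the same slope, which lies in $[\frac12,1]$, and both have their zero in $B_5$. This line therefore contributes at least $\frac14(h_y-h_z)^2(\xi)$ to $J$. Since $h_y-h_z$ is affine with gradient $\nu(y)-\nu(z)\in e^\perp$, integration over $\xi$ gives \eqref{e9}.

If $\mu(B_1)=0$ then $\phi_2(E)=0$. If not, we take $e=\nu(z)$ in the definition of $\phi_2$, use \eqref{e9}, and average over $z$ with respect to $\rho\mu$. This gives
\begin{equation*}
\phi_2(E)\le C\int_{B_1}d\mu(y)\,a(y,6)\le C\phi_1(E/6).
\end{equation*}

For the second inequality we use polar coordinates and the coarea formula. For a Borel set $U$,
\begin{equation}\label{e10}
\int_Ud\mu\,a(\cdot,r)=r^{-m-1}\int_{S^{m-1}}d\theta\int_{\theta^\perp}d\xi\sum_{y}\int_0^rds\,s^m\one_{E\triangle\Pi_y}(y+s\theta),
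\end{equation}
where $y$ runs over $U\cap\partial^*E\cap(\xi+\R\theta)$. Fix $\theta$. By the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, for almost every $\xi$ the section $E\cap(\xi+\R\theta)$ is, up to a null set, a locally finite union of intervals. Their endpoints are the points of $\partial^*E$ on that line, with $\nu\cdot\theta>0$ at left endpoints and $\nu\cdot\theta<0$ at right endpoints.

Let $N_+$ and $N_-$ be the numbers of left and right endpoints in $B_2$, and take $U=B_1$, $r=1$. The term corresponding to $y$ in \eqref{e10} vanishes unless there is a further endpoint between $y$ and $y+\theta$. As the two types of endpoint alternate, the sum is at most $3\min\{N_+,N_-\}$. Moreover $\int d\xi\,N_\pm=\int_{B_2}d\mu\,(\nu\cdot\theta)_\pm$. Hence
\begin{align*}
\int_{B_1}d\mu\,a(\cdot,1)&\le\frac32\int_{S^{m-1}}d\theta\,\Big(\int_{B_2}d\mu\,|\nu\cdot\theta|-\Big|\theta\cdot\int_{B_2}d\mu\,\nu\Big|\Big)\\
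&=C\min_{|e|=1}\int_{B_2}d\mu\,|\nu-e|^2\le C\phi_2(E/6).
\end{align*}
The last assertion of the lemma follows from \eqref{e8}.
\end{proof}

\begin{lemma}\label{L7}
The functionals $\phi_1$ and $\phi_2$ are lower semicontinuous with respect to $L^1_{\rm loc}$ convergence. With $\kappa=\int_{B_1}dz\,(z_m)_+$, the functional $\phi_1-\kappa\phi_2$ is bounded and continuous.
\end{lemma}

\begin{proof}
As in \eqref{e5}, we have $a(y,1)=\kappa-\nu(y)\cdot Z(y)$, where $Z(y)=\int_{B_1}dz\,z\one_E(y+z)$. The field $Z$ and its first derivatives are convolutions of $\one_E$ with fixed finite measures of compact support. By the Gauss--Green formula,
\begin{equation*}
\phi_1(E)=\kappa\int d\mu\,\rho+\int_E\dv(\rho Z),\qquad\phi_2(E)=\int d\mu\,\rho-\Big|\int_E\nabla\rho\Big|.
\end{equation*}
The integrals over $E$ are bounded and continuous functionals of $E$, and $\int d\mu\,\rho$ is lower semicontinuous.
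\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i),(ii)}]
Recall that $R_D(0+)=0$ and that $A_D$ is bounded. By \eqref{e7}, $A_D(r)=O(r)$ implies $R_D(t)=O(t)$, and $A_D(r)/r\to\alpha$ implies \eqref{e1} with $c=(m+2)\alpha/\omega_m$.

For the converse statements we note that $t^{1+m/2}R_D'(t)$ is non-decreasing by \eqref{e4}. So for $\tau>1$,
\begin{equation*}
\tau^{-1-m/2}\,\frac{R_D(t)-R_D(t/\tau)}{t-t/\tau}\le R_D'(t)\le\tau^{1+m/2}\,\frac{R_D(\tau t)-R_D(t)}{\tau t-t}.
\end{equation*}
If $R_D(t)=O(t)$ then $R_D'$ is bounded near $0$, and \eqref{e4} gives $\lambda(t^{1/2})=O(t^{1+m/2})$. This says that $A_D(r)=O(r)$. Together with Lemma \ref{L6} this proves (i).

If \eqref{e1} holds then $R_D'(t)\to c$. Karamata's theorem \cite[Section XIII.5]{F} states that if $\Phi$ is non-decreasing, $\Phi(0)=0$, $\beta>0$, and $\sigma^\beta\int_0^\infty d\Phi(u)\,e^{-\sigma u}\to\ell<\infty$ as $\sigma\to\infty$, then $u^{-\beta}\Phi(u)\to\ell/\Gamma(\beta+1)$ as $u\downarrow0$. We apply it to $\Phi(u)=\lambda(u^{1/2})$ with $\beta=1+m/2$. By \eqref{e4} and \eqref{e6} we obtain $A_D(r)/r\to c\,\omega_m/(m+2)$.
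\end{proof}

\section{The contribution from the edges.}\label{S3}

Let $\mathcal K$ be the family of all rotations of the sets $W\times\R^{m-2}$, where $W$ is a corner. We give it the metric $|(T\triangle T')\cap B_3|$. The \emph{axis} $V(T)$ of $T\in\mathcal K$ is the corresponding rotation of $\{0\}\times\R^{m-2}$. It consists of the points near which $T$ does not coincide with a half-space, with $\R^m$ or with $\emptyset$. For a non-negative functional $\phi$ we put
\begin{equation*}
\phi^*(T)=\int_{V(T)^\perp}d\zeta\,\phi(T-\zeta),\qquad I(\phi)=\int_\Sigma d\Hm^{m-2}(x)\,\phi^*(T_x).
\end{equation*}

\subsection{A straight edge.}

\begin{lemma}\label{L8}
For $T=W\times\R^{m-2}\in\mathcal K$ we have $\phi_2^*(T)=b(W)$ and $\frac{m+2}{\omega_m}\phi_1^*(T)=\hat g(W)$. Hence $I(\phi_2)=X^*(D)$ and $\frac{m+2}{\omega_m}I(\phi_1)=G(D)$.
\end{lemma}

\begin{proof}
The first equality is the definition of $b$. By translation invariance along the axis and by scaling,
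\begin{equation*}
r^{m+1}\int_{\partial W\times\{0\}}d\Hm^1(x)\,a(x,r)=\phi_1^*(T)r^{m+2}.
\end{equation*}
Now \eqref{e5}, which is also valid for $T$, and \eqref{e6} give
\begin{equation*}
\frac{m+2}{\omega_m}\phi_1^*(T)=\int_{\partial W}d\Hm^1(x)\Big((4\pi t)^{-1/2}-\int_{\partial W}d\Hm^1(y)\,p(x,y;t)\,\nu(x)\cdot\nu(y)\Big),
\end{equation*}
where $p$ is now the planar kernel.

For two rays which make an angle $\beta\in(0,2\pi)$, the double integral of $p$ equals $(\pi-\beta)/(2\pi\sin\beta)$. Indeed, if $e,e'$ are their directions, then $(\sigma,\tau)\mapsto\sigma e-\tau e'$ has Jacobian $|\sin\beta|$ and maps the quadrant onto a wedge of angle $|\pi-\beta|$. For $\beta=\pi$ the value is $1/(2\pi)$.

The integral of $p(x,\cdot\,;t)$ over a line through $x$ is $(4\pi t)^{-1/2}$. So this constant, less the integral over the ray which contains $x$, is the integral over the opposite ray. It contributes $1/(2\pi)$ for each of the $2N$ rays. The normals of the $i$th and $j$th rays have inner product $(-1)^{i+j}\cos(\theta_j-\theta_i)$. The total is therefore
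\begin{equation*}
\frac N\pi+\sum_{i<j}(-1)^{i+j+1}\Big(g(\theta_j-\theta_i)-\frac1\pi\Big).
\end{equation*}
This equals $\hat g(W)$, because $\sum_{i<j}(-1)^{i+j+1}=N$.
\end{proof}

We remark that for a polygon $a(x,r)$ vanishes unless $x$ is within a distance $O(r)$ of a vertex. Hence $A_D(r)=I(\phi_1)r$ for all small $r$, and \eqref{e2} follows from \eqref{e7} and Lemma \ref{L8}.

\subsection{Tubes around the edge set.}

\begin{lemma}\label{L9}
The set $\Sigma$ is Borel and countably $(m-2)$-rectifiable. There are compact sets $F_k\subset\Sigma$, $k=1,2,\dots$, with the following properties.
\begin{enumerate}
\item[(a)] $\Hm^{m-2}$-almost every point of $\Sigma$ belongs to $F_k$ for all large $k$.
\item[(b)] $F_k$ is a finite disjoint union of compact pieces $F$. For each piece there is an $(m-2)$-dimensional subspace $V$ such that $F$ is the graph of a $\frac1k$-Lipschitz map from a compact set $F'\subset V$ into $V^\perp$. Moreover, for $x\in F$, every unit vector in $V(T_x)$ is within $\frac1{2k}$ of $V$.
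\end{enumerate}
\end{lemma}

\begin{proof}
The map $(x,r)\mapsto(D-x)/r$ is continuous into $L^1_{\rm loc}$, and $\mathcal K$ is $\sigma$-compact. So $\Sigma$ and $x\mapsto T_x$ are Borel.

Fix $k$ and $T\in\mathcal K$, and let $V=V(T)$. If $e\notin V$ is a unit vector, then $e$ lies on the axis of $T+e$ but not on that of $T$. So these two sets differ in $B_2$. By compactness there is $\delta=\delta(T,k)>0$ such that
\begin{equation}\label{e11}
|(T\triangle(T+e))\cap B_2|\ge3\delta\quad\text{whenever }|e|=1,\ d(e,V)\ge\tfrac1{2k}.
\end{equation}
Let $\Sigma(T,r_0)$ be the set of $x\in\Sigma$ for which $|(((D-x)/r)\triangle T)\cap B_3|\le\delta$ for all $r<r_0$. As $\mathcal K$ is separable, countably many of these sets cover $\Sigma$.

Let $x,y\in\Sigma(T,r_0)$ with $0<r=|x-y|<r_0$, and let $e=(y-x)/r$. Since $(D-x)/r=(D-y)/r+e$, the left-hand side of \eqref{e11} is at most $2\delta$. Hence $d(e,V)<\frac1{2k}$. The same conclusion holds for a unit vector $e\in V(T_x)$, because $T_x=T_x+e$. Thus $\Sigma$ is a countable disjoint union of Borel subsets of graphs of the kind described in (b). In particular it is rectifiable and has $\sigma$-finite measure.

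Choose Borel sets $\Sigma_k\uparrow\Sigma$ of finite measure. By inner regularity there is $F_k\subset\Sigma_k$ as in (b) with $\Hm^{m-2}(\Sigma_k\setminus F_k)<2^{-k}$. The Borel--Cantelli lemma gives (a).
\end{proof}

For $m=2$ the pieces are single points. We define the tube
\begin{equation*}
\T_k(s)=\bigcup_F\{x+\zeta:x\in F,\ \zeta\in V^\perp,\ |\zeta|<s\},
\end{equation*}
where $F$ runs over the pieces of $F_k$. For fixed $k,K$ and small $r$ the union defining $\T_k(Kr)$ is disjoint, and
\begin{equation}\label{e12}
r^{-2}\int_{\T_k(Kr)}dy\,\phi(y,r)=\sum_F\int_{F'}d\xi\int_{V^\perp\cap B_K}d\zeta\,\phi\Big(\frac{D-x(\xi)}r-\zeta\Big).
\end{equation}
Here $x(\xi)$ is the point of $F$ above $\xi$. Let $I_{k,K}(\phi)$ denote the right-hand side of \eqref{e12} with $T_{x(\xi)}$ in place of $(D-x(\xi))/r$.

The value $\phi(T_x-\zeta)$ depends only on the projection of $\zeta$ onto $V(T_x)^\perp$. By (b), the Jacobians of this projection and of $\xi\mapsto x(\xi)$ are $1+O(1/k)$. So (a) and Fatou's lemma show that, for $\phi\ge0$,
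\begin{equation}\label{e13}
\lim_{k\to\infty}\lim_{K\to\infty}I_{k,K}(\phi)=I(\phi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(iii),(iv)}]
Let $\In_i(r,s)$ and $\Out_i(r,s)$ be the integrals of $r^{-2}\phi_i(\cdot,r)$ over $\T_k(s)$ and over its complement. By \eqref{e12}, Lemma \ref{L7} and Fatou's lemma,
\begin{equation}\label{e14}
\liminf_{r\downarrow0}\In_i(r,Kr)\ge I_{k,K}(\phi_i),\qquad i=1,2.
\end{equation}
By \eqref{e8} and \eqref{e13} it follows that $\liminf A_D(r)/r\ge I(\phi_1)$ and $\liminf X_D(r)/r\ge I(\phi_2)$. Fatou's lemma in \eqref{e7}, and Lemma \ref{L8}, then give $\liminf R_D'(t)\ge G(D)$. Since $(T-\zeta)/6=T-\zeta/6$, Lemma \ref{L6} shows that $\phi_1^*\le C\phi_2^*$ and $\phi_2^*\le C\phi_1^*$. This proves (iii).

In view of (ii), part (iv) asserts that if $I(\phi_1)<\infty$, then $A_D(r)/r\to I(\phi_1)$ if and only if $X_D(r)/r\to I(\phi_2)$. Assume the former. By Lemma \ref{L6} and \eqref{e14},
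\begin{equation*}
\limsup_{r\downarrow0}\Out_2(r,Kr)\le C\limsup_{r\downarrow0}\Out_1(6r,Kr)\le C\big(I(\phi_1)-I_{k,K/6}(\phi_1)\big).
\end{equation*}
By Lemma \ref{L7} and dominated convergence in \eqref{e12},
\begin{equation*}
\In_1(r,Kr)-\kappa\In_2(r,Kr)\to I_{k,K}(\phi_1)-\kappa I_{k,K}(\phi_2),\quad r\downarrow0.
\end{equation*}
As $\In_1(r,Kr)\le A_D(r)/r$, this gives
\begin{equation*}
\limsup_{r\downarrow0}\In_2(r,Kr)\le I_{k,K}(\phi_2)+\kappa^{-1}\big(I(\phi_1)-I_{k,K}(\phi_1)\big).
\end{equation*}
We add the two upper bounds and let $K\to\infty$ and then $k\to\infty$. By \eqref{e13} we obtain $\limsup X_D(r)/r\le I(\phi_2)$, and the opposite inequality is in (iii). The converse is proved in the same way, with $\phi_1$ and $\phi_2$ interchanged and $\kappa$ replaced by $\kappa^{-1}$.
\end{proof}

\section{The contribution from the rest of a Lipschitz boundary.}\label{S4}

In this section $D$ is a bounded Lipschitz open set with regulated normal, and $n=m-1$. Constants may now depend on the charts. Let $\eta(z)=(1-|z|^2)_+$. We introduce two further functionals,
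\begin{align*}
\phi_3(E)&=\frac12\int d\mu(y)\,\rho(y)\int d\mu(z)\,\eta(z-y)h(y,z)^2|\nu(y)-\nu(z)|^2,\\
\phi_4(E)&=2\int d\mu(y)\,\rho(y)\int_{(E\triangle\Pi_y)\cap B(y,1)}dz\,|h(y,z)|^3.
\end{align*}
They are of fourth order in the oscillation of $\nu$, and they are the error terms in the following relation between $S_D$ and $\lambda$.

\subsection{An identity for the quadratic variation.}

\begin{lemma}\label{L10}
Let $\Lambda(r)=\int_0^rds\,s\lambda(s)$. Then
\begin{equation}\label{e15}
r^{-2}\int_0^rds\,sS_D(s)=2\lambda(r)-2(m+1)r^{-2}\Lambda(r)+r^m\int dx\,(\phi_3-\phi_4)(x,r).
\end{equation}
If $T=W\times\R^{m-2}$, where $W$ is a wedge of angle $\gamma\neq\pi$, then
\begin{equation}\label{e16}
q(\gamma)=g(\gamma)+\frac{(m+2)(m+4)}{6\omega_m}\big(\phi_3^*(T)-\phi_4^*(T)\big).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Fix $y\in\partial^*D$. Write $h=h(y,z)$, $h'=\nu(z)\cdot(z-y)$ and $\eta=\eta(z-y)$. The field $Z(z)=\eta h\,(h\nu(y)-(z-y))$ vanishes on $\partial\Pi_y$. On $B(y,1)$ we have
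\begin{equation*}
\dv Z=h\big((m+1)|z-y|^2-(m-1)\big)-2h^3.
\end{equation*}
We apply the Gauss--Green formula to $D$ and to $\Pi_y$, and subtract. This gives
\begin{multline*}
\int d\mu(z)\,\eta\,\big(h^2\nu(y)\cdot\nu(z)-hh'\big)\\
=\int_{(D\triangle\Pi_y)\cap B(y,1)}dz\,\Big(|h|\big((m+1)|z-y|^2-(m-1)\big)-2|h|^3\Big).
\end{multline*}
We substitute $\nu(y)\cdot\nu(z)=1-\frac12|\nu(y)-\nu(z)|^2$ and integrate over $y$. Interchanging $y$ and $z$ takes $(h,h')$ to $(-h',-h)$, so that $\iint\eta(h^2-hh')=\frac12\iint\eta(h-h')^2$. Hence
\begin{equation*}
\frac12\int_0^1dS_D(s)\,(1-s^2)=\int_0^1d\lambda(s)\,\big((m+1)s^2-(m-1)\big)+\int dx\,(\phi_3-\phi_4)(x,1).
\end{equation*}
An integration by parts gives \eqref{e15}.

For the wedge we repeat this computation with $y$ running over $\partial W\times\{0\}$ only. The interchange of $y$ and $z$ remains valid by translation invariance along the axis. The analogues of $\lambda(r)$ and $S_D(r)$ are $\phi_1^*r^{m+2}$ and $S^*r^{m+2}$ for some constant $S^*$. So \eqref{e15} becomes
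\begin{equation}\label{e17}
S^*=6\phi_1^*+(m+4)(\phi_3^*-\phi_4^*).
\end{equation}
It remains to find $S^*$. Let $\beta=|\pi-\gamma|$. Write the two sides of $W$ as $\{-\sigma e_1:\sigma>0\}$ and $\{\tau e_2:\tau>0\}$, where the unit vectors $e_1,e_2$ make an angle $\beta$. Then $(h-h')^2=(\sigma+\tau)^2\sin^2\beta$ for points on different sides, and $h-h'=0$ for points on the same side. By \eqref{e6}, with $p$ the planar kernel,
\begin{equation*}
\frac{m+2}{\omega_m}S^*=\frac{\sin^2\beta}t\int_0^\infty d\sigma\int_0^\infty d\tau\,(\sigma+\tau)^2p(0,\sigma e_1+\tau e_2;t).
\end{equation*}
Let $(\varrho,\vartheta)$ be the polar coordinates of $\sigma e_1+\tau e_2$, with $\vartheta$ measured from the bisector. Then $\sigma+\tau=\varrho\cos\vartheta/\cos(\beta/2)$ and $d\sigma\,d\tau=\varrho\,d\varrho\,d\vartheta/\sin\beta$. Hence
\begin{equation*}
\frac{m+2}{\omega_m}S^*=\frac{2\sin\beta}{\pi\cos^2(\beta/2)}\int_{-\beta/2}^{\beta/2}d\vartheta\,\cos^2\vartheta=\frac2\pi(\beta+\sin\beta)\tan\frac\beta2=6q(\gamma).
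\end{equation*}
Together with \eqref{e17} and Lemma \ref{L8} this gives \eqref{e16}.
\end{proof}

\subsection{Concentration on the edges.}

\begin{lemma}\label{L11}
{\rm(i)} There are constants $C$, $L\ge1$ and $r_0>0$ with the following property. For every $\eps>0$ there is $C_\eps$ such that
\begin{equation*}
\int dx\,(\phi_3+\phi_4)(x,r)\le C\eps^2rX_D(Lr)+C_\eps r^2,\qquad0<r<r_0.
\end{equation*}

{\rm(ii)} If $X_D(r)=O(r)$, then $r^{-2}\int dx\,\phi_i(x,r)\to I(\phi_i)<\infty$ as $r\downarrow0$, for $i=3,4$.

{\rm(iii)} Under the hypothesis of Theorem \ref{T3}{\rm(i)}, the conclusion of {\rm(ii)} holds for $i=1$.
\end{lemma}

\begin{proof}
For small $r$ the functions $\phi_i(\cdot,r)$ are supported in the union of the balls $U$. Consider one chart $(U,f)$, and let $P\subset\R^n$ be the compact set over which the graph of $f$ lies in $\frac32\overline U$.

\emph{Step 1: the edge set.} We use the following facts \cite[Lemma 3.76, Theorem 3.78]{AFP}. If $v\in BV_{\rm loc}(\R^n)$, then its variation measure $|Dv|$ vanishes on $\Hm^{n-1}$-null sets. Moreover, for $\Hm^{n-1}$-almost every $y$ the functions $v(y+r\,\cdot)$ converge in $L^1_{\rm loc}$ to a function which is constant on each of two complementary half-spaces.

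The second property passes to uniform limits, and so it holds for $\nabla f$. Let $y\in P$ be such a point. If the two constants are equal, then $y$ is a Lebesgue point of $\nabla f$, and the blow-up of $D$ at $x=(y,f(y))$ is a half-space. If they differ, then $x\in\Sigma$ and $T_x$ is a single wedge. In this case the rescaled functions converge locally uniformly, and their gradients converge boundedly in $L^1_{\rm loc}$. So $\phi_i((D-x)/r-\zeta)\to\phi_i(T_x-\zeta)$ for every $\zeta$.

The functions $\phi_i(x,r)$ are bounded for small $r$, because $D$ is Lipschitz. Hence \eqref{e12} gives
\begin{equation}\label{e18}
\lim_{r\downarrow0}r^{-2}\int_{\T_k(Kr)}dx\,\phi_i(x,r)=I_{k,K}(\phi_i)<\infty,\qquad i=1,3,4.
\end{equation}

\emph{Step 2: reduction to $\nabla f$.} Let $B'$ be the ball in $\R^n$ with centre $x'$ and radius $2r$. For $\ell\ge1$ and $v\in BV_{\rm loc}$ put
\begin{align*}
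\Omega_\ell(x',r)&=r^{-2n}\int_{B'}dy\int_{B'}dz\,|\nabla f(y)-\nabla f(z)|^\ell,\\
\Omega^v(x',r)&=r^{-2n}\int_{B'}dy\int_{B'}dz\,|v(y)-v(z)|\,|\nabla f(y)-\nabla f(z)|.
\end{align*}
There is $L\ge1$ such that, for $x\in U$ and small $r$, all $\phi_i(x,r)$ vanish unless $|x_m-f(x')|\le Lr$. In that case $B'\subset P$, and we claim that
\begin{equation}\label{e19}
\phi_1(x,r)\le C\Omega_2(x',r),\qquad(\phi_3+\phi_4)(x,r)\le C\Omega_4(x',r).
\end{equation}
To see this, let $d(y,z)=|f(z)-f(y)-\nabla f(y)\cdot(z-y)|$. The vertical line above $z$ meets $D\triangle\Pi_{(y,f(y))}$, near $x$, in an interval of length $d(y,z)$ on which $|h|\le d(y,z)$. The function $d$ is unchanged if an affine function is subtracted from $f$. So Poincar\'e's inequality gives $r^{-2n-\ell}\int_{B'}\int_{B'}d^\ell\le C\Omega_\ell$. The difference of the normals above $y$ and $z$ is comparable to $|\nabla f(y)-\nabla f(z)|$. Now \eqref{e19} follows, with the Cauchy--Schwarz inequality in the case of $\phi_3$.

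The same comparison of normals shows, after increasing $L$, that $\Omega_2(x',r)\le C\phi_2(x,Lr)$ whenever $B'\subset P$ and $|x_m-f(x')|\le r$. By \eqref{e8},
\begin{equation}\label{e20}
\int_{\{x':B'\subset P\}}dx'\,\Omega_2(x',r)\le CX_D(Lr).
\end{equation}

Given $\eps>0$, choose $v\in BV_{\rm loc}$ with $|\nabla f-v|\le\eps$. If $|\nabla f(y)-\nabla f(z)|>4\eps$, then $|\nabla f(y)-\nabla f(z)|\le2|v(y)-v(z)|$. Hence
\begin{equation}\label{e21}
\Omega_4\le16\eps^2\Omega_2+C\Omega^v,
\end{equation}
where $C$ does not depend on $\eps$ or $v$. Under the hypothesis of Theorem \ref{T3}(i), with $v$ the $BV$ summand, we have instead
\begin{equation}\label{e22}
\Omega_2\le2\Omega^v+Cr^{2s}.
\end{equation}

\emph{Step 3: the $BV$ term.} H\"older's inequality, with exponents $n/(n-1)$ and $n$, and the Sobolev--Poincar\'e inequality for $v$ give
\begin{equation*}
\Omega^v(x',r)\le Cr^{1-n}|Dv|(B')\,\Omega_n(x',r)^{1/n}.
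\end{equation*}
For $y\in B'$ we have $\Omega_n(x',r)\le C\Omega_n(y,2r)$. So, by Fubini's theorem, for any Borel set $P'\subset P$,
\begin{equation}\label{e23}
r^{-1}\int_{\{x':B'\subset P'\}}dx'\,\Omega^v(x',r)\le C\int_{P'}d|Dv|(y)\,\Omega_n(y,2r)^{1/n}.
\end{equation}
The function $\Omega_n$ is bounded. Part (i) now follows from \eqref{e19}, \eqref{e20}, \eqref{e21} and \eqref{e23} with $P'=P$.

Next take $P'=P_k=\{y\in P:(y,f(y))\notin F_k\}$. At a Lebesgue point $y$ of $\nabla f$ we have $\Omega_n(y,2r)\to0$. By Step 1, the upper limit of \eqref{e23} as $r\downarrow0$ is therefore at most $Ce_k(v)$, where
\begin{equation*}
e_k(v)=|Dv|\big(\{y\in P:(y,f(y))\in\Sigma\setminus F_k\}\big).
\end{equation*}
By Lemma \ref{L9}(a) and dominated convergence, $e_k(v)\to0$ as $k\to\infty$.

\emph{Step 4: outside the tube.} There is a constant $L'$ such that $B'\subset P_k$ whenever $x\in U$, $|x_m-f(x')|\le Lr$ and $d(x,F_k)>L'r$. Let $K>2L'$, and consider the points outside $\T_k(Kr)$ which are within $L'r$ of a piece $F$ of $F_k$. Their projections to $V$ lie in $\{\xi:0<d(\xi,F')\le L'r\}$. The measure of this set tends to $0$ with $r$, as $F'$ is compact. Over each $\xi$ the points in question form a set of diameter $O(r)$. So they have total measure $o(r^2)$.

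Suppose that $X_D(r)\le Mr$. Then \eqref{e19}, \eqref{e20}, \eqref{e21} and Step 3 give, for $i=3,4$,
\begin{equation*}
\limsup_{r\downarrow0}r^{-2}\int_{U\setminus\T_k(Kr)}dx\,\phi_i(x,r)\le CM\eps^2+Ce_k(v).
\end{equation*}
We sum over the charts and add \eqref{e18}. This shows that $r^{-2}\int dx\,\phi_i(x,r)$ is bounded as $r\downarrow0$. Letting $K\to\infty$, $k\to\infty$ and $\eps\downarrow0$, in this order, we obtain (ii) from \eqref{e13}. For (iii) we use \eqref{e22} in place of \eqref{e21}. The term $CM\eps^2$ is then absent, since $r^{2s-1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(i)}]
The normal is regulated, since a bounded H\"older function is the uniform limit of its mollifications. By Lemma \ref{L11}(iii) and \eqref{e8}, $A_D(r)/r\to I(\phi_1)$. The result follows from Theorem \ref{T1}(ii) and Lemma \ref{L8}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
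We will use that
\begin{equation}\label{e24}
2\lambda(r)-2(m+1)r^{-2}\Lambda(r)=2r^m\big(r^{-m-1}\Lambda(r)\big)',
\end{equation}
and that $r^{-m-1}\Lambda(r)\to0$ as $r\downarrow0$.

We first show that either of the two conditions in the theorem implies $X_D(r)=O(r)$. If \eqref{e1} holds, this is Theorem \ref{T1}(i). Suppose that $S_D(r)=O(r^{m+2})$, and let $\bar A(r)=\sup_{s\le r}A_D(s)$. We insert \eqref{e24} in \eqref{e15}, use Lemmas \ref{L11}(i) and \ref{L6}, and integrate. For small $r$ this gives
\begin{equation*}
r^{-m-1}\Lambda(r)\le C_\eps r^3+C\eps^2r^2\bar A(6Lr).
\end{equation*}
Since $\Lambda(r)\ge\frac38r^2\lambda(r/2)$, it follows that $\bar A(r/2)\le C_\eps r+C\eps^2\bar A(6Lr)$. Let $\tau=1/(12L)$, and fix $\eps$ with $C\eps^2\le\tau/2$. Then, for small $s$,
\begin{equation*}
\frac{\bar A(\tau s)}{\tau s}\le C+\frac12\,\frac{\bar A(s)}s.
\end{equation*}
By iteration $\bar A(r)=O(r)$, and so $X_D(r)=O(r)$ by Lemma \ref{L6}.

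We may therefore apply Lemma \ref{L11}(ii). The last term in \eqref{e15} equals $(e+o(1))r^{m+2}$, where $e=I(\phi_3)-I(\phi_4)$. Since $S_D$ and $\lambda$ are non-decreasing, asymptotic relations for $\int_0^rds\,sS_D(s)$ and for $\Lambda$ may be differentiated. If $r^{-m-2}\lambda(r)\to\alpha$, then \eqref{e15} gives
\begin{equation}\label{e25}
r^{-m-2}S_D(r)\to6\alpha+(m+4)e.
\end{equation}
Conversely, suppose that \eqref{e25} holds for some real $\alpha$. Then \eqref{e15} and \eqref{e24} give $r^{-m-4}\Lambda(r)\to\alpha/(m+4)$, and hence $r^{-m-2}\lambda(r)\to\alpha$. By Theorem \ref{T1}(ii), this proves the equivalence.

By Theorem \ref{T1}(iii), $g(\gamma)$ is integrable on $\Sigma$, and by \eqref{e16} so is $q(\gamma)$. We multiply \eqref{e25} by $(m+2)/(6\omega_m)$ and use \eqref{e16}. This gives
\begin{equation*}
Q(D)=c+\int_\Sigma d\Hm^{m-2}\,\big(q(\gamma)-g(\gamma)\big),
\end{equation*}
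which is \eqref{e3}. The bracket in \eqref{e3} equals $c-G(D)$, and this is non-negative by Theorem \ref{T1}(iii).
\end{proof}

\section{The heat content of some sets without edges.}\label{S5}

Let $D\subset\R^2$ be bounded by a $C^1$ Jordan curve $z(\sigma)$, parametrised by arc length, with tangent angle $\theta(\sigma)$. Then $\Sigma=\emptyset$ and the normal is regulated. Put
\begin{equation*}
\Theta(s)=\int_0^{\Per(D)}d\sigma\,\big(\theta(\sigma+s)-\theta(\sigma)\big)^2,\qquad\tilde S(r)=2\int_0^rds\,s^2\Theta(s).
\end{equation*}
The difference of the normals at $z(\sigma)$ and $z(\sigma+s)$ has length $2|\sin\frac12(\theta(\sigma+s)-\theta(\sigma))|$. It is parallel to the direction with angle $\frac12(\theta(\sigma+s)+\theta(\sigma))$. Also $z(\sigma+s)-z(\sigma)=s(z'(\sigma)+o(1))$, uniformly in $\sigma$. Hence
\begin{equation}\label{e26}
(1-o(1))\tilde S(r)\le S_D(r)\le(1+o(1))\tilde S\big((1+o(1))r\big),\quad r\downarrow0.
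\end{equation}
In particular, if $\Theta(s)/s$ has a finite limit $[\theta]$, then Theorem \ref{T2} gives \eqref{e1} with
\begin{equation}\label{e27}
c=\frac{[\theta]}{3\pi}.
\end{equation}
This should be compared with $g(\pi-\beta)\sim\beta^2/(3\pi)$ as $\beta\to0$.

\begin{proof}[Proof of Theorem \ref{T3}{\rm(ii)}]
Let $\psi(\sigma)=\sum_{j\ge1}\beta_j\cos(j\sigma+\vartheta_j)$ be $\frac12$-H\"older, and let $N$ be an even positive integer. Put $\theta(\sigma)=\sigma+\eps\psi(N\sigma)$ and $z'(\sigma)=e^{i\theta(\sigma)}$. As $\theta(\sigma+\pi)=\theta(\sigma)+\pi$, the curve $z$ is closed, of length $2\pi$. It is simple if $\eps\|\psi\|_\infty<2/\pi$, by comparison with the chords of the unit circle. By Parseval's identity,
\begin{equation*}
\Theta(s)=2\pi s^2+4\pi\eps^2\sum_{j\ge1}\beta_j^2\sin^2(jNs/2).
\end{equation*}

We first take the series of Hardy and Littlewood, $\psi(\sigma)=\sum_jj^{-1}\cos(j\sigma+j\log j)$. It converges uniformly to a $\frac12$-H\"older function \cite[Chapter V, Section 4]{Z}. Since $\sum_jj^{-2}\sin^2(jx)=\frac12x(\pi-x)$ for $0\le x\le\pi$, we find that $[\theta]=\pi^2\eps^2N$. By \eqref{e27}, $c=\pi\eps^2N/3$. Every positive value is obtained by choosing $N$ large and then $\eps$.

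Next we take $N=2$ and $\psi(\sigma)=\sum_{k\ge1}n_k^{-1/2}\cos(n_k\sigma)$, where $n_k=4^{k^2}$. This lacunary series is $\frac12$-H\"older. So $X_D(r)=O(r)$, and $R_D(t)=O(t)$ by Theorem \ref{T1}(i). For $s\le1/n_k$ we have $\Theta(s)\ge\eps^2n_ks^2$. Hence $r^{-4}\tilde S(r)$ is bounded away from $0$ along $r=1/n_k$. On the other hand $\Theta(s)\le C(n_ks^2+1/n_{k+1})$ for all $s$ and $k$. Hence $r^{-4}\tilde S(2r)\to0$ along $r=(n_kn_{k+1})^{-1/2}$. By \eqref{e26}, $Q(D)$ does not exist. So $R_D(t)/t$ has no limit, by Theorem \ref{T2}.
\end{proof}

The Lipschitz hypothesis in Theorem \ref{T3}(i) cannot be dropped, because points of contact may contribute to $c$; compare \cite{CB}. Let $D\subset\R^3$ be the union of two unit balls which touch at one point, so that $\Sigma=\emptyset$. Two unit balls whose centres are a distance $d$ apart overlap in a volume $\frac\pi{12}(4+d)(2-d)_+^2$. Hence, for a unit vector $e$,
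\begin{equation*}
R_D(t)=2R_{B_1}(t)+\frac\pi6\int dz\,p(0,z;t)\,(4+|2e+z|)(2-|2e+z|)_+^2=\pi t+o(t).
\end{equation*}

\section{Convex sets with an exponentially small remainder.}\label{S6}

In this section we prove Theorem \ref{T4}. If $D$ is a polygon then \eqref{e2} applies. For the converse we use chord lengths, a classical tool for the recognition of convex polygons; see for example \cite{Ga}.

Let $\ell_\theta(\xi)$ be the length of $D\cap(\xi+\R\theta)$, and put
\begin{equation*}
M_\theta(s)=\Hm^1\big(\{\xi\in\theta^\perp:0<\ell_\theta(\xi)<s\}\big),\qquad M(s)=\int_{S^1}d\theta\,M_\theta(s).
\end{equation*}
In \eqref{e10} only the left endpoint of each chord contributes, and it does so for $s>\ell_\theta(\xi)$. Hence $\lambda(r)=\int_0^rds\,s^2M(s)$.

The function $\ell_\theta$ is concave on the interval where it is positive. Its maximum is at least $2\varrho$, where $\varrho$ is the inradius of $D$. So $M_\theta$ and $M$ are convex on $(0,2\varrho)$ and tend to $0$ at $0$. Let $M_0=\lim_{s\downarrow0}M(s)/s$. Then $M(s)\ge M_0s$ on $(0,2\varrho)$, and by \eqref{e4} and \eqref{e6},
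\begin{equation}\label{e28}
R_D'(t)-\frac{M_0}\pi=\frac1{8\pi t^2}\int_0^\infty ds\,s^2\big(M(s)-M_0s\big)e^{-s^2/(4t)}.
\end{equation}
In particular \eqref{e1} holds with $c=M_0/\pi$.

Suppose that $M(s)>M_0s$ for all $s\in(0,2\varrho)$. The part of \eqref{e28} with $s\ge2\varrho$ is $O(e^{-\varrho^2/(2t)})$. It follows that, for every $\delta>0$, the right-hand side of \eqref{e28} exceeds $e^{-\delta/t}$ for all small $t$. After an integration we see that $R_D(t)-ct$ is not exponentially small.

So an exponentially small remainder forces $M$ to be linear on some interval $(0,s_0)$ with $s_0<2\varrho$. As each $M_\theta$ is convex, $M_\theta$ is linear on $(0,s_0)$ for almost every $\theta$. Fix such a $\theta$ which is not parallel to a segment in $\partial D$. This excludes only countably many directions.

The function $\ell_\theta$ tends to $0$ at both ends of its interval. The inverses of its two monotone branches, measured from these ends, are convex functions with sum $M_\theta$. So both are linear on $(0,s_0)$. Hence $\ell_\theta$ is affine from each end up to the point where it reaches the value $s_0$. But $\ell_\theta$ is the sum of the two concave functions which describe the two sides of $\partial D$, and so these are affine there as well.

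Thus, at each support line parallel to $\theta$, a chord of length $s_0$ cuts off a triangle from $D$. The point of contact is therefore an endpoint of a maximal segment in $\partial D$ of length at least $s_0/2$. There are only finitely many such segments. Hence almost every support line of $D$ passes through one of finitely many points of $\partial D$, and $\overline D$ is the convex hull of these points. This completes the proof of Theorem \ref{T4}.

\end{document}
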